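\documentclass[11pt,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\1{\mathbf{1}}
\def\eps{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{Remark}{Remark}

\begin{document}
\title{On the Critical Memory of Categorical Time Series Models with Covariates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We ask how fast the coefficients of an infinite order logistic autoregression must decay for the model to have a unique stationary solution, whatever the covariate process. For hyperbolic coefficients $\beta j^{-\alpha}$ the answer depends on the type of exogeneity. For strictly exogenous covariates, which may interact with the lagged responses, the critical exponent is $3/2$. Below this value, a covariate with moments of all orders can produce two distinct ergodic solutions, and for $\alpha<4/3$ a single additive covariate is enough. For predetermined covariates we give a necessary and sufficient condition for uniqueness, valid for all summable nonnegative coefficients. The critical exponent is then $2$. The proofs use a multiscale construction and a comparison with oriented percolation.
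\end{abstract}

\section{Introduction}

The aim of this article is to find out how much memory a regression model for categorical time series can have before it stops defining a single stationary process. Likelihood theory for these models usually starts from the ergodicity of the response and the covariates; see \citet{KF}. We study the logistic autoregression of infinite order, with lag coefficients $(a_j)_{j\geq1}$. The natural test case is the hyperbolic family $a_j=\beta j^{-\alpha}$, $\alpha>1$.

Several sufficient conditions are known. \citet{FT} proved stationarity and ergodicity when $\sum_j j|a_j|<\infty$, which means $\alpha>2$, and left open the inclusion of covariates in models of infinite order. \citet{T20} included strictly exogenous covariates under the same summability, assumed uniformly in the covariate. Predetermined covariates were treated by \citet{dJW} and \citet{DT} for finite order, and by \citet{T23} for infinite order under a contraction condition. Without covariates, the criterion of \citet{JO} gives uniqueness for $\alpha>3/2$; see \citet{BCJO} for a refinement.

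These results do not tell whether a model with regular coefficients needs any decay condition beyond summability. Chains with complete connections can have several stationary laws (\citealp{BK}), even with variations in $\ell^{p}$ for a given $p>2$ (\citealp{BHS}; \citealp{DF}), and \citet{H06} found a logistic example. In these examples the dependence on the past is specially designed, scale by scale. \citet{GGT} asked whether an attractive binary autoregression with variations in some $\ell^p$ can have several stationary laws.

We show that, in the presence of covariates, this happens for the hyperbolic family itself, and we locate the critical exponents.
\begin{itemize}
\item For strictly exogenous covariates, uniqueness can fail for every $\alpha<3/2$. The covariate has moments of all orders and may multiply the lagged responses. For $\alpha<4/3$ it can be taken purely additive (Theorem \ref{main}). For $\alpha>3/2$ uniqueness holds as soon as the multiplying covariate has finite variance (Proposition \ref{uniq}).
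\item For predetermined additive covariates and nonnegative coefficients, uniqueness holds for every covariate if and only if one explicit process, which involves no covariate, dies out (Theorem \ref{pred}). In the hyperbolic family this is the case for all $\beta$ exactly when $\alpha>2$. So the exponent in the condition of \citet{FT} is optimal for this class of covariates.
\end{itemize}
To our knowledge, these are the first examples of non-uniqueness in which the coefficients of a logistic autoregression follow an exact power law. Theorem \ref{main} is the main result. We do not settle the value $\alpha=3/2$ under strict exogeneity, nor the range $4/3\leq\alpha<3/2$ for a purely additive strictly exogenous covariate. We make no claim about the model without covariates.

The proofs borrow several ideas. Proposition \ref{uniq} is the argument of \citet{JO}, applied conditionally on the covariates. The proof of Theorem \ref{main} uses a slightly supercritical version of the linear urn of \citet{HS}, the linearization of a threshold by a uniform dither (\citealp{Sch}), and hierarchical error correction in the spirit of \citet{Gacs}. The sufficiency part of Theorem \ref{pred} is a disagreement coupling, as in \citet{Harris} and \citet{vdBM}.

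Section \ref{sec:model} describes the models and gives the uniqueness result under strict exogeneity. Section \ref{sec:strict} states and proves Theorem \ref{main}. Section \ref{sec:pred} deals with predetermined covariates.

\section{Autoregressive models with covariates}\label{sec:model}

\subsection{The model and two notions of exogeneity}

We code a binary response by $\pm1$ and put $\sgn(0)=1$. Let $(a_j)_{j\geq1}$ be absolutely summable, and let $(\xi_t)_{t\in\Z}$ be i.i.d.\ with the logistic distribution function $F(x)=(1+e^{-x})^{-1}$. Consider
\begin{equation}\label{model}
Y_t=\sgn(\lambda_t+\xi_t),\qquad \lambda_t=Z_t+V_t\sum_{j\geq1}a_jY_{t-j},\qquad t\in\Z .
\end{equation}
The covariates are $Z_t\in\R$ and $V_t>0$. We call the model \emph{additive} when $V\equiv1$. Passing to the $0$--$1$ coding only doubles the coefficients and shifts $Z_t$ by a multiple of $V_t$. We use two assumptions, of which the first is the stronger.
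\begin{description}
\item[(E1)] \emph{Strict exogeneity.} The process $(Z,V)$ is stationary, ergodic and independent of $\xi$.
\item[(E2)] \emph{Predetermined covariates.} The process $(Z,V,\xi)$ is stationary and ergodic, and $\xi_t$ is independent of $\mathcal F_{t-1}=\sigma(Z_{s+1},V_{s+1},\xi_s:s<t)$.
\end{description}
A solution of \eqref{model} is \emph{causal} if $Y_t$ is a function of $(Z_s,V_s,\xi_s)_{s\leq t}$. Then $\lambda_t$ is the conditional log-odds of $Y_t$ given $\mathcal F_{t-1}$. Under \textbf{(E1)} this remains true if we also condition on the whole covariate process.

Suppose that $a_j\geq0$ for all $j$, and run \eqref{model} from time $-n$ with the constant past $+1$, or with the constant past $-1$. The two resulting processes are monotone in $n$ and converge to limits $Y^+\geq Y^-$, as in \citet{H91}. An $\mathcal F_{t-1}$-measurable variable differs a.s.\ from $-\xi_t$. Hence $Y^+$ and $Y^-$ are causal solutions, and they are stationary and ergodic. By induction on time, every sequence such that
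\begin{equation}\label{weak}
Y_t(\lambda_t+\xi_t)\geq0\quad\text{for all }t
\end{equation}
lies a.s.\ between $Y^-$ and $Y^+$. If $\P(Y_0^+\neq Y_0^-)>0$, the two solutions have different means, and so different laws.

\subsection{A uniqueness result under strict exogeneity}

The positive result holds for the multinomial logistic model with $N$ categories,
\begin{equation}\label{multi}
\P(Y_t=k\mid Z,Y_{t-1},Y_{t-2},\ldots)=\frac{\exp g_k(Y_{t-1},Y_{t-2},\ldots;Z_t)}{\sum_{l=1}^N\exp g_l(Y_{t-1},Y_{t-2},\ldots;Z_t)},
\end{equation}
where $g$ is measurable and $Z$ is now a stationary ergodic process in $\R^d$.

\begin{prop}\label{uniq}
Assume that, for all $n\geq0$, $\max_k|g_k(y;z)-g_k(y';z)|\leq\Gamma(z)v_n$ whenever the pasts $y,y'$ agree at the first $n$ lags. If $\sum_nv_n^2<\infty$ and $\E\,\Gamma(Z_0)^2<\infty$, then exactly one stationary law of $(Y,Z)$ satisfies \eqref{multi}, and it is ergodic.
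\end{prop}

\begin{proof}
Run the chain from a fixed past, average the laws of the first $n$ shifts of $(Y,Z)$, and take a weak limit point. These laws have the same $Z$-marginal. So integrals of bounded functions that are continuous in $y$ and measurable in $z$ converge, and the limit is a stationary solution.

Given $Z=z$, let $P^{z,y}$ be the law of $(Y_t)_{t\geq0}$ started from the past $y$. By the chain rule and Hoeffding's lemma, the Kullback--Leibler divergence between $P^{z,y}$ and $P^{z,y'}$ is at most $\frac12\sum_n\Gamma(z_n)^2v_n^2$. This is finite for almost every $z$. Therefore any two stationary solutions are equivalent on $\sigma(Z,Y_0,Y_1,\ldots)$.

Let $\mu$ be a stationary solution and $A$ an invariant event with $\mu(A)>0$. Up to null sets, $A$ is measurable with respect to the remote past of $(Y,Z)$, and also with respect to its future. Since $Z$ is ergodic, the first fact shows that $\mu(\cdot\mid A)$ is a stationary solution. The second fact and the equivalence then give $\mu(A)=1$. So all stationary solutions are ergodic. Being equivalent on the future, they coincide by Birkhoff's theorem.
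\end{proof}

For model \eqref{model} we can take $v_n=\sum_{j>n}|a_j|$. Thus, if $a_j=\beta j^{-\alpha}$ with $\alpha>3/2$, the stationary law is unique for every $\beta$ and every covariate satisfying \textbf{(E1)} and $\E V_0^2<\infty$.

\section{Non-uniqueness with strictly exogenous covariates}\label{sec:strict}

\subsection{The main result}

\begin{theo}\label{main}
Let $1<\alpha<3/2$ and $0<\delta<1$. There is $\beta_0$ such that the following hold for $a_j=\beta j^{-\alpha}$ and every $\beta\geq\beta_0$.
\begin{enumerate}
\item There is a covariate process satisfying {\bf (E1)}, with moments of all orders, such that
$$\P(V_0=1)\geq1-\delta\qquad\text{and}\qquad\P(Y_0^+\neq Y_0^-)\geq1-\delta .$$
\item If $\alpha<4/3$, this process can be chosen with $V\equiv1$ and $\E e^{c|Z_0|}<\infty$ for some $c>0$.
\end{enumerate}
\end{theo}

\begin{Remark}\rm
The proof uses only that the noise is symmetric and continuous, with tails at most exponential. So the theorem also holds for the probit model. It extends to $N\geq3$ categories, by giving equal logits to all categories but one. The covariate depends on $\alpha$ and $\beta$. We prove that it is ergodic, not that it is mixing.
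\end{Remark}

\begin{Remark}\rm
Here is the idea. Observations older than $L$ shift the log-odds by about $L^{1-\alpha}$. For $\alpha<3/2$ such a shift can be detected from far fewer than $L$ responses. From time to time the covariate freezes the response for a long period, which removes the influence of the recent past. It then makes the model amplify the remaining signal, and hold its sign while correcting isolated errors. This is done at infinitely many scales, and the frozen periods take a summable fraction of the time.
\end{Remark}

The rest of this section proves Theorem \ref{main}. We call the setting of part 1 \emph{case (I)}, for interaction, and that of part 2 \emph{case (A)}, for additive. Put $\gamma=\alpha-1$ and assume $\beta\geq1$. Fix $\eps>0$, small enough in terms of $\alpha$, and set $\kappa=3\eps+4\eps^2$. The constants $c,C$ depend only on $\alpha$ and $\eps$. Asymptotic notation refers to $L\to\infty$ and is uniform in everything else.

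\subsection{Reliable blocks}

A \emph{block} of length $L$ is a random vector $(z_t,\theta_t,V_t)_{1\leq t\leq L}$, independent of the noise, with $z_t\in\R$, $\theta_t\in\{-1,0,1\}$ and $V_t\geq1$. We require its law to be invariant under $(z,\theta)\mapsto(-z,-\theta)$. For an \emph{input} $f\in\R^L$, the \emph{output} of the block is defined by
\begin{equation}\label{out}
X^f_t+\theta_t=\sgn\Big(f_t+z_t+\sum_{s=1}^{t-1}(t-s)^{-\alpha}X^f_s+\frac{\xi_t}{\beta V_t}\Big).
\end{equation}
The response will be $X_t+\theta_t$, and $\theta_t\neq0$ marks the sites where it is frozen. We have $|X_t^f|\leq2$. The output is nondecreasing in $f$, and $X^{-f}$ has the law of $-X^f$. The \emph{field} at time $t$ of a set of earlier sites is the sum of $(t-s)^{-\alpha}X_s$ over that set.

With the length $L$ we associate
$$\nu=L^{-\eps},\qquad w=L^{-\gamma-\alpha\eps-\eps^2},\qquad H=L^{-\gamma+\eps^2}.$$
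Let $p\in[0,1]^L$ be a deterministic \emph{profile}, with $\sum_tp_t=mL$. A realization of the block and its noise is \emph{faulty} if, for one of the four constant inputs $f=\pm w,\pm H$,
$$\max_{t\leq L}\Big|\sum_{s\leq t}\big(X_s^f-\sgn(f)p_s\big)\Big|>\nu L .$$
The block is \emph{$m$-reliable} if, for some such profile, it is faulty with probability at most $1/L$.

Consider a realization that is not faulty, and weights $0\leq c_1\leq\cdots\leq c_L$. Monotonicity and summation by parts give
\begin{align}
\Big|\sum_sc_sX_s^f\Big|&\leq\sum_sc_sp_s+2\nu Lc_L&&\text{if }-H\leq f\leq H,\label{F1}\\
\Big|\sum_sc_s(X_s^f-p_s)\Big|&\leq2\nu Lc_L&&\text{if }w\leq f\leq H.\label{F2}
\end{align}

\begin{prop}\label{renorm}
Let $L$ be large enough and $m\in[1/2,1]$, and let $B$ be an $m$-reliable block of length $L$. There is an $m'$-reliable block $B'$ of length $L'=\lceil L^{1+\kappa}\rceil$, with $m(1-CL^{-\eps^2})\leq m'\leq m$, which is made of
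\begin{itemize}
\item disjoint copies of $B$, in which offsets of size at most $H$ are added to $z$;
\item at most $CL^{-\eps^2}L'$ new sites, at which $|z|\leq4\log L'$ and $V\leq(\log L)^C$.
\end{itemize}
In case (A), $V=1$ at all new sites.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main} from Proposition \ref{renorm}]
Take $L_0$ large. Let $B_0$ be the block of length $L_0$ with $z=\theta=0$ and $V=1$, and take the profile $p\equiv1$. It is not faulty when all $|\xi_t|<\beta w$. So it is $1$-reliable for $\beta\geq\beta_0(L_0)$. Iterating Proposition \ref{renorm} gives $m_k$-reliable blocks $B_k$ of lengths $L_k$, with $m_k\geq m_\infty:=1-C\sum_jL_j^{-\eps^2}\geq1/2$.

A uniformly chosen site of $B_k$ was created at step $j\geq1$ with probability at most $CL_{j-1}^{-\eps^2}$. At such a site, $|z|\leq C+4\log L_j$ and $V\leq(\log L_j)^C$. At the remaining sites, $|z|\leq C$ and $V=1$. Hence $\E e^{c|z|}$, for a small $c$, and all moments of $V$ are bounded uniformly in $k$. Also $\P(V\neq1)\leq C\sum_jL_j^{-\eps^2}$.

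In $B_k$ put $\overline Y=X^{w}+\theta$ and $\underline Y=X^{-w}+\theta$, with $w=w(L_k)$. Extend $(z,\theta,V,\overline Y,\underline Y)$ by constants outside the block. Shift it, together with the noise, so that the origin is a uniformly chosen site of the block. By tightness, these processes converge in law along a subsequence. The limit is stationary, $\xi$ is still i.i.d.\ and independent of $(z,\theta,V)$, and $\P(\overline Y_0\neq\underline Y_0)\geq m_\infty$. Define
$$Z_t=\beta V_t\Big(z_t-\sum_{j\geq1}j^{-\alpha}\theta_{t-j}\Big).$$
Since $w(L_k)\to0$ and $\sum_j j^{-\alpha}<\infty$, equation \eqref{out} shows that both limits $\overline Y$ and $\underline Y$ satisfy \eqref{weak}. Hence $\P(Y_0^+\neq Y_0^-)\geq m_\infty$. For $L_0$ large we obtain
$$\P(V_0\neq1)+\P(Y_0^+=Y_0^-)\leq\delta .$$
The left side is an affine function of the law of $(Z,V)$. So the inequality holds for a set of ergodic components of this law which has positive measure. Almost all components satisfy the moment conditions, and we choose one with both properties.
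\end{proof}

\subsection{Construction of the block $B'$}

We write $\nu',w',H'$ for the parameters of the length $L'$. Set
$$J=\lceil(\log L)^{3/(1-2\gamma)}\rceil,\quad r=\lceil L^{1-\eps^2}\rceil,\quad\zeta=\sum_{j\geq1}j^{-\alpha},\quad\psi_j=j^{-\alpha}/\zeta,\quad\Psi=\sum_{j>J}\psi_j\asymp J^{-\gamma}.$$
Note that a negative power of $L$ is smaller than every power of $1/J$. The block $B'$ consists of probes, then relays, with silent sites in between. All the random ingredients below are independent.

\paragraph{Probes.} There are $n$ probes, and probe $i$ starts at time $1+(i-1)D$.
\begin{itemize}
\item In case (I), a probe is one site with $z=\theta=0$ and $V=J\log L$. We put $D=b=1$ and $W=L^{1+2\eps}$.
\item In case (A), a probe is a copy of $B$. We put $D=\lceil L^{1+\eps}\rceil$, $b=mL$ and $W=L^{2\eps}$.
\end{itemize}
In both cases let
$$g=\Big(\sum_j\psi_je^{-j/W}\Big)^{-1},\qquad S=\frac{b\zeta D^{-\alpha}}{g},\qquad\eta=W^{-1/2},\qquad h=L^{\eps^2}\eta .$$
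Then $0<g-1\leq CW^{-\gamma}$ and $hW^\gamma=o(1)$. Probe $i$ receives the constant offset $SU_i$, with $U_i$ uniform on $[-1,1]$. To define $n$, put
$$R_0=1,\qquad R_i=g\sum_{j=1}^i\psi_jR_{i-j},\qquad u_i=h\sum_{0\leq j<i}R_j ,$$
with $u_i=0$ for $i\leq0$. Then $n$ is the first index with $u_n\geq0.95$.

We have $w'\asymp L^{-\gamma-\alpha\eps-3\gamma\eps+O(\eps^2)}$. On the other hand, $Sh\asymp L^{-1/2-\eps+\eps^2}$ in case (I), and $Sh\asymp L^{-\gamma-\alpha\eps-\eps+\eps^2}$ in case (A). Hence
\begin{equation}\label{key}
Sh\leq w' .
\end{equation}
This is the only place where $\alpha<4/3$ is needed in case (A).

\paragraph{Relays.} A relay is a copy of $B$. For $i\geq0$ let
$$d_i=L+r\ \text{ in case (I)},\qquad d_i=\max\big(L+r,\lfloor De^{-i/J^3}\rfloor\big)\ \text{ in case (A)}.$$
The first relay starts $Jd_0$ sites after the end of the last probe, and relay $i+1$ starts $d_i$ sites after the start of relay $i$. We place as many relays as fit in $[1,L']$. The sequence $(d_i)$ is nonincreasing and equals $L+r$ for $i\geq J^4$. Also $d_{i-j}=(1+o(1))d_i$ for $j\leq\min(i,J^2)$.

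The \emph{nominal field} of a set of relays is the field they would produce if each had output $p$. Let $\Phi_i(t)$ be the nominal field at time $t$ of the $\min(J,i-1)$ relays that immediately precede relay $i$. Put
$$\omega_{i,j}=mL(jd_i)^{-\alpha},\qquad\Delta_i=\sum_{j>J}\omega_{i,j}\asymp Ld_i^{-\alpha}J^{-\gamma},$$
and note that $w=o(\Delta_i)$. Relay $i$ receives the offset
$$\sigma_i\Phi_i(t)+\Delta_iU_i'/100 .$$
Here $U_i'$ is uniform on $[-1,1]$. The signs $\sigma_i$ form alternating runs of length $J$, and $\sigma_1$ is a fair sign.

\paragraph{Silent sites.} At every other site, $\theta_t$ is a fair sign, $z_t=4\theta_t\log L'$ and $V_t=1$.

\medskip
The law of $B'$ has the required symmetry. Call an event \emph{negligible} if its probability is $o(1/L')$. Outside a negligible event, $|\xi_t|\leq3\log L'$ for all $t\leq L'$. Then the output vanishes at all silent sites, for every input bounded by $1$. So it is enough to study the system in which these outputs are set to $0$, and we do so from now on.

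The input of a copy of $B$ is the sum of the input of $B'$, the offset, and the field of the earlier sites. The earlier sites that are not silent lie at distance at least $r$. So the offset and the field are $O(r^{-\gamma})=o(H)$, and also $H'=o(H)$. Therefore, \emph{if the input of $B'$ is bounded by $H'$, every copy of $B$ has its input in $[-H,H]$.}

There are at most $2L^\kappa$ copies of $B$. They are faulty independently, and this does not depend on their inputs. Two or more are faulty with probability at most $4L^{2\kappa-2}$, which is negligible.

\subsection{Amplification by the probes}

For an integer $\ell\geq J$, let $\phi^\ell$ be the probability vector on $\{0,1,\ldots\}$ with $\phi_j^\ell$ proportional to $(\ell+j)^{-\alpha}$. Its entries are at most $C/J$. Put $Q^\ell_i=\sum_{j=0}^i\phi_j^\ell R_{i-j}$.

\begin{lem}\label{res}
We have $n\leq CW\log L$, and $u_n-u_{n-j}\leq o(1)+Cj/W$ for all $j\geq0$. In particular $u_n=0.95+o(1)$. Moreover,
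$$\sum_{i<n}(Q_i^\ell)^2\leq C(\log L)^{-3},\qquad\max_{i<n}Q_i^\ell\leq CJ^{\gamma-1},\qquad\sum_{i<n}Q_i^\ell\leq1/h .$$
\end{lem}

\begin{proof}
The sequence $\rho_i=R_ie^{-i/W}$ is the renewal sequence of the probability distribution $q_j=g\psi_je^{-j/W}$. Since $q_{j+1}/q_j$ increases, the hazard rate of $q$ decreases. The age of the renewal process is then a stochastically monotone Markov chain, started from its smallest state. So $\rho_i$ is nonincreasing, as in \citet{Brown}.

Let $\bar q_i=\sum_{j>i}q_j$. Then $\bar q_i\geq c(1+i)^{-\gamma}$ for $i\leq W$, and $\sum_jjq_j\leq CW^{1-\gamma}$. The renewal theorem and the identity $\sum_{l\leq i}\rho_l\bar q_{i-l}=1$ give
$$cW^{\gamma-1}\leq\Big(\sum_jjq_j\Big)^{-1}\leq\rho_i\leq\Big(\sum_{l\leq i}\bar q_l\Big)^{-1}\leq C\min(1+i,W)^{\gamma-1}.$$
The lower bound and $u_{n-1}<0.95$ yield $e^{n/W}\leq C/(hW^\gamma)$, and hence the bound on $n$. It follows that
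$$R_i\leq C(1+i)^{\gamma-1}\quad(i\leq W),\qquad R_i\leq CW^{\gamma-1}e^{i/W}\leq\frac{C}{hW}\quad(W<i\leq n).$$
Thus $u_n-u_{n-j}\leq ChW^\gamma+Cj/W$.

Finally, split $R$ at the index $J$. We have
$$\sum_{i\leq J}R_i\leq CJ^\gamma,\qquad\sum_{J<i<n}R_i^2\leq CJ^{2\gamma-1}+\frac{C}{h^2W},\qquad\max_{J<i<n}R_i\leq CJ^{\gamma-1}.$$
Here $h^2W=L^{2\eps^2}$ and $J^{2\gamma-1}\leq(\log L)^{-3}$. Since $\|\phi^\ell\|_2^2\leq\|\phi^\ell\|_\infty\leq C/J$, Young's inequality gives the first two bounds on $Q^\ell$. The third follows from $\sum_{i<n}R_i=u_n/h$.
\end{proof}

Give $B'$ the constant input $Sh$. Let $M_i$ be the total output of probe $i$ divided by $b$, with $M_i=0$ for $i\leq0$. Note that $|M_i|\leq4$.

\begin{lem}\label{amp}
Outside a negligible event, $\sum_j\phi_j^\ell M_{n-j}\geq0.94$ for all integers $\ell\in[J,W/J^2]$.
\end{lem}

\begin{proof}
\emph{Step 1: the mean response is linear.} Put $x_i=h+g\sum_{j\geq1}\psi_jM_{i-j}$. The input of probe $i$, offset included, is within $C\eta S$ of the constant $S(x_i+U_i)$. In case (I) there is no error. In case (A), the sites of probes $i$ and $i-j$ are at distance $jD+O(L)$, and $L/D\leq\eta$.

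Let $G(v)$ be the mean of the total output of a probe, divided by $b$, under the constant input $Sv$. This function is odd and nondecreasing, and
$$|G(v)-1|\leq C\eta\qquad\text{for }\Psi/200\leq v\leq3 .$$
In case (I), this holds because $G(v)=2F(\beta SvJ\log L)-1$ and $J\Psi\to\infty$. In case (A), it follows from the reliability of $B$, since $\nu=\eta$, $w/S=o(\Psi)$ and $3S\leq H$. For $|x|\leq1-\Psi/200$ we deduce
$$\frac12\int_{-1}^1G(x+v)\,dv=\frac12\int_{1-x}^{1+x}G(v)\,dv=x+O(\eta).$$
Write $M_i=x_i+e_i+\chi_i$, where $x_i+e_i$ is the conditional mean of $M_i$ given the earlier probes. The $\chi_i$ are bounded martingale differences, and $|e_i|\leq C$. By monotonicity in the input,
\begin{equation}\label{lin}
|e_i|\leq C\eta\qquad\text{whenever }|x_i|\leq1-\Psi/100 .
\end{equation}

\emph{Step 2: fluctuations.} Solving the recursion gives $M_i=\sum_{l=1}^iR_{i-l}(h+e_l+\chi_l)$, so that
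\begin{equation}\label{fluct}
\sum_j\phi_j^\ell(M_{i-j}-u_{i-j})=\sum_{l=1}^iQ^\ell_{i-l}e_l+\sum_{l=1}^iQ^\ell_{i-l}\chi_l .
\end{equation}
By Lemma \ref{res} and Azuma's inequality, the last sum exceeds $0.001$ in absolute value with probability at most $2\exp(-c\log^3L)$. Outside a negligible event, this happens for no $i\leq n$ and no $\ell\in[J,W]$, and at most one probe is faulty. We work on that good event.

\emph{Step 3: the linear range is not left.} Let $\mathcal I$ be the set of the $\lfloor\sqrt J\rfloor$ indices that follow the faulty probe, if there is one. We show by induction that $|x_i|\leq1-\Psi/100$ for all $i\leq n$ outside $\mathcal I$. Suppose this holds up to index $i$. By \eqref{lin} and Lemma \ref{res}, the first sum on the right of \eqref{fluct} is at most $C\eta/h+CJ^{\gamma-1/2}=o(1)$ in absolute value. Hence
\begin{equation}\label{close}
\Big|\sum_j\phi_j^\ell(M_{k-j}-u_{k-j})\Big|\leq0.002\qquad(k\leq i,\ J\leq\ell\leq W).
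\end{equation}
Taking $\ell=J+1$ and $k=i-J$ gives $|\sum_{j>J}\psi_jM_{i+1-j}|\leq0.96\Psi$.

For the lags $j\leq J$, a probe that is not faulty has $|M|\leq1+C\eta$. This is trivial in case (I) and follows from \eqref{F1} in case (A). If $i+1\notin\mathcal I$, a faulty probe has a lag larger than $\sqrt J$, and it contributes $O(J^{-\alpha/2})=o(\Psi)$. As $h$, $\eta$ and $g-1$ are $o(\Psi)$, we get $|x_{i+1}|\leq1-0.04\Psi+o(\Psi)$. This completes the induction.

So \eqref{close} holds for $k=n$. If $\ell\leq W/J^2$, the vector $\phi^\ell$ gives mass $1-o(1)$ to $\{j\leq W/J\}$. Lemma \ref{res} then gives $\sum_j\phi^\ell_ju_{n-j}=0.95+o(1)$, and the result follows.
\end{proof}

\subsection{Error correction by the relays}

From now on $B'$ has a constant input $f\in\{w',H'\}$. Call a relay \emph{correct} if it is not faulty and its input lies in $[w,H]$ at all of its sites.

\begin{lem}\label{relay}
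Outside a negligible event, the relays that are not correct lie in an interval of at most $3J$ indices.
\end{lem}

\begin{proof}
Assume that the conclusion of Lemma \ref{amp} holds and that at most one relay is faulty. If there is none, let $\mathcal T$ be empty. If relay $i_*$ is faulty, put $i^*=i_*+\lfloor\sqrt J\rfloor$. Let $\mathcal T$ be the union of $\{i_*,\ldots,i^*\}$ and of the first run with $\sigma=-1$ that does not end before $i^*$. Then $|\mathcal T|\leq J+\sqrt J+1$, and $\mathcal T$ lies in an interval of at most $3J$ indices.

We show by induction that every relay $i\notin\mathcal T$ is correct. Fix a time $t$ in relay $i$. The \emph{near field} at $t$ is the field of the $\min(J,i-1)$ preceding relays. The \emph{far field} is that of all the older sites.

\emph{The far field.} The relays at lags $j>J^2$ contribute $O(Ld_i^{-\alpha}J^{-2\gamma})=o(\Delta_i)$. The same bound holds for $\sum_{j>J^2}\omega_{i,j}$, and for the field of the probes when $i>J^2$.

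Suppose $i\leq J^2$. By \eqref{key}, the outputs of the probes dominate those obtained with the input $Sh$. The distance from the last probe to $t$ is $(1+o(1))(J+i)d_i$. Let $\ell$ be this distance divided by $D$ and rounded up, so that $J\leq\ell\leq W/J^2$. By Lemma \ref{amp}, the field of the probes is at least
$$(0.94-o(1))\,bD^{-\alpha}\sum_{j\geq0}(\ell+j)^{-\alpha}\geq(0.94-o(1))\sum_{j>J+i}\omega_{i,j}.$$
Here we used $b/D\geq(1-o(1))mL/d_i$, which holds in both cases.

Now take a relay at a lag $j\in(J,J^2]$. If it is correct, it contributes $(1+o(1))\omega_{i,j}$ by \eqref{F2}. If it is not faulty, it contributes at least $-(1+o(1))\omega_{i,j}$ by \eqref{F1}. The faulty relay contributes $o(\Delta_i)$.

Let $\mathcal E$ be the set of lags $j>J$ such that $i\leq j\leq i+J$ or $i-j\in\mathcal T$. It has at most $2J+o(J)$ elements, and $\omega_{i,j}$ decreases in $j$. Hence $\sum_{j\in\mathcal E}\omega_{i,j}\leq(1-3^{-\gamma}+o(1))\Delta_i\leq0.43\Delta_i$. By the induction hypothesis, the far field is at least
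$$0.94\Delta_i-1.94\sum_{j\in\mathcal E}\omega_{i,j}-o(\Delta_i)\geq\Delta_i/10 .$$

\emph{The near field.} The relay at lag $j$ lies at distance at least $jd_ir/(2L)$ from $t$. So the error terms in \eqref{F1} and \eqref{F2} add up to at most
$$C\nu(L/r)^\alpha Ld_i^{-\alpha}=o(\Delta_i).$$
Since $i\notin\mathcal T$, a faulty relay has a lag larger than $\sqrt J$, and it contributes $O(Ld_i^{-\alpha}J^{-\alpha/2})=o(\Delta_i)$. Therefore the near field is at least $-\Phi_i(t)-o(\Delta_i)$.

If $\sigma_i=-1$ we can say more. Either $i<i_*$, or there is no faulty relay, or the run of $i$ and the run before it are disjoint from $\mathcal T$. In each case the relays that produce the near field are correct, so the near field is at least $\Phi_i(t)-o(\Delta_i)$.

For both values of $\sigma_i$, the near field plus $\sigma_i\Phi_i(t)$ is at least $-o(\Delta_i)$. Since $f>0$, the input of relay $i$ is at least $\Delta_i/10-\Delta_i/100-o(\Delta_i)\geq w$. As relay $i$ is not faulty, it is correct.
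\end{proof}

\subsection{Proof of Proposition \ref{renorm}}

A correct relay has total output $mL+O(\nu L)$. This is not precise enough, because $\nu'$ is much smaller than $\nu$. The variables $U_i'$ provide the missing precision.

Let $K=\lceil L^\eps\rceil$. For $i>J^4+K$ we have $\Delta_i=\Delta\asymp(LJ)^{-\gamma}$, and $\Phi_i$ is a fixed function $\Phi$ of the position inside the relay. So is the nominal field $\Lambda$ of the $K$ preceding relays. Call relay $i$ \emph{regular} if $i>J^4+K$ and these $K$ relays are correct. By \eqref{F2}, the input of a regular relay differs from $\Lambda+\sigma_i\Phi+\Delta U_i'/100$ by at most
$$C\nu Lr^{-\alpha}+C(KL)^{-\gamma}+H'\leq\vartheta\Delta/100,\qquad\text{where }\vartheta=L^{-\gamma\eps/2}.$$

Let $G_\sigma(v)$ be the mean total output of $B$ under the input $\Lambda+\sigma\Phi+\Delta v/100$. It is nondecreasing in $v$. Since $\Phi\geq0$ and $\Lambda-\Phi=(1+o(1))\Delta$, this input lies in $[w,H]$ for $|v|\leq2$. So $G_\sigma(v)=mL+O(\nu L)$ in this range. Define
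$$\bar G_\sigma=\frac12\int_{-1}^1G_\sigma(v)\,dv,\qquad\bar G=\frac{\bar G_++\bar G_-}{2}=mL+O(\nu L).$$
Let $T_i$ be the total output of relay $i$. Condition on the signs $\sigma$, the probes and the earlier relays. If relay $i$ is regular, the conditional mean of $T_i$ lies between the two numbers $\frac12\int_{-1}^1G_{\sigma_i}(v\pm\vartheta)\,dv$. It is therefore equal to $\bar G_{\sigma_i}+O(\vartheta\nu L)$.

Consider the partial sums of $T_i-\bar G$ over the indices $i>J^4$. They have at most $2L^\kappa$ terms. Outside a negligible event, they are bounded by the sum of four quantities:
\begin{itemize}
\item $CL^{1+\kappa/2}\log L$ for the martingale part, by Azuma's inequality;
\item $CKL$ for the relays that are not regular, by Lemma \ref{relay};
\item $CJL$ for the sums of $\bar G_{\sigma_i}-\bar G$, because the runs alternate;
\item $CL^{1+\kappa}\vartheta\nu$ for the bias of the regular relays.
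\end{itemize}
Each of them is $O(L^{1+2\eps})$.

Let $\tau$ be the starting time of relay $J^4+1$. The sum of $|X_s|$ over $s<\tau$ is at most $C(nb+J^4L)\leq CL^{1+2\eps}\log L$. Define the new profile by $p'_t=0$ for $t<\tau$ and $p_t'=\bar G/(L+r)$ for $t\geq\tau$. It does not depend on $f$. Outside a negligible event,
$$\max_{t\leq L'}\Big|\sum_{s\leq t}(X_s^f-p'_s)\Big|\leq CL^{1+2\eps}\log L=o(\nu'L'),$$
because $\nu'L'\geq L^{1+2\eps+\eps^2-4\eps^3}$. The inputs $-w'$ and $-H'$ are covered by symmetry. So $B'$ is faulty with probability at most $1/L'$.

Finally, $\tau\leq CL^{1+3\eps}\log L\leq L^{-\eps^2}L'$, while $r/L\sim L^{-\eps^2}$ and $\nu=o(L^{-\eps^2})$. Hence $0\leq p'\leq m$, and $m'=\sum_tp_t'/L'$ satisfies $m(1-CL^{-\eps^2})\leq m'\leq m$. The same estimates show that at most $CL^{-\eps^2}L'$ sites lie outside the copies of $B$. The bounds on $z$, $V$ and the offsets hold by construction. This proves Proposition \ref{renorm}, and with it Theorem \ref{main}. \qed

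\section{Predetermined covariates}\label{sec:pred}

\subsection{A necessary and sufficient condition}

We now consider the additive model, with arbitrary summable coefficients. Put $I_t^{(n)}=1$ for $t\leq-n$, and
\begin{equation}\label{dis}
I_t^{(n)}=\1\Big\{|\xi_t|<\sum_{j\geq1}|a_j|I^{(n)}_{t-j}\Big\},\qquad t>-n .
\end{equation}
Given its past, $I_t^{(n)}$ equals $1$ with probability $\tanh\big(\frac12\sum_j|a_j|I^{(n)}_{t-j}\big)$. As $n\to\infty$, these processes decrease to a stationary process $I$, which satisfies \eqref{dis} a.s.\ for all $t$. Let $\pi=\P(I_0=1)$. This number depends only on the coefficients.

\begin{theo}\label{pred}
Let $V\equiv1$.
\begin{enumerate}
\item If $\pi=0$, then for every covariate satisfying {\bf (E2)}, model \eqref{model} has exactly one causal solution. This solution is stationary and ergodic.
\item If $\pi>0$ and all $a_j\geq0$, there is a bounded covariate satisfying {\bf (E2)} for which \eqref{model} has two stationary ergodic causal solutions. Their means differ by $2\pi$.
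\end{enumerate}
\end{theo}

\begin{proof}
1. Let $Y$ and $Y'$ be causal processes that satisfy \eqref{model} for $t>-n$, and put $\tilde I_t=\1\{Y_t\neq Y_t'\}$. Their log-odds at time $t$ differ by at most $2\sum_j|a_j|\tilde I_{t-j}$. For $s\geq0$ we have $\sup_x\big(F(x+s)-F(x-s)\big)=\tanh(s/2)$. Therefore
$$\P(\tilde I_t=1\mid\mathcal F_{t-1})\leq\tanh\Big(\frac12\sum_j|a_j|\tilde I_{t-j}\Big),\qquad t>-n .$$
The right side is the transition probability of $I^{(n)}$, and it is nondecreasing in the past. Coupling one step at a time gives $\P(Y_0\neq Y_0')\leq\P(I_0^{(n)}=1)$, which tends to $\pi=0$. The same holds at every time, and this proves uniqueness.

The bound also shows that the processes started at time $-n$ from a constant past form a Cauchy sequence in probability. Their limit is a causal solution. It is a fixed function of the shifts of $(Z,\xi)$, so it is stationary and ergodic.

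2. Put $s_t=\sum_ja_jI_{t-j}$, $\overline Y_t=\sgn(\xi_t+s_t)$ and $\underline Y_t=\sgn(\xi_t-s_t)$. Then $\overline Y_t-\underline Y_t=2I_t$ a.s. Define
$$Z_t=-\frac12\sum_{j\geq1}a_j\big(\overline Y_{t-j}+\underline Y_{t-j}\big).$$
This is a bounded function of $\xi_{t-1},\xi_{t-2},\ldots$, so \textbf{(E2)} holds. Moreover $Z_t+\sum_ja_j\overline Y_{t-j}=s_t$ and $Z_t+\sum_ja_j\underline Y_{t-j}=-s_t$. Hence $\overline Y$ and $\underline Y$ both solve \eqref{model}.
\end{proof}

\subsection{Application to hyperbolic coefficients}

We use the following theorem of \citet{MSV}. For every $b>1$ there is $p<1$ with this property. Open the edges $\{s,t\}$ of $\Z$ independently, with probability $p$ if $|s-t|=1$ and with probability $1-\exp(-b|s-t|^{-2})$ otherwise. Then, with positive probability, an infinite increasing open path starts from $0$.

\begin{cor}\label{cor}
If $\sum_jj|a_j|<\infty$, or if $|a_j|\leq2/j^2$ for all large $j$, then $\pi=0$. For every $c>2$ there is $a^*$ such that $\pi>0$ whenever $a_1\geq a^*$ and $a_j\geq c/j^2$ for all $j\geq2$.

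In particular, the additive model with $a_j=\beta j^{-\alpha}$ has a unique causal solution for all $\beta>0$ and all predetermined covariates if and only if $\alpha>2$.
\end{cor}

\begin{proof}
Let $v_k=\sum_{j>k}|a_j|$. The events $\{I_{-n}=1,\ I_{-n+1}=\cdots=I_0=0\}$, $n\geq0$, are disjoint. Hence
$$\pi\sum_{n\geq0}\ \prod_{k=0}^{n-1}\big(1-\tanh(v_k/2)\big)\leq1 .$$
The series diverges under either of the first two conditions, so $\pi=0$.

For the second claim, open each edge $\{s,t\}$ independently with probability $1-\exp(-a_{|t-s|}/2)$. Let $C_t=1$ if $t\leq-n$ or if an increasing open path leads from $(-\infty,-n]$ to $t$, and let $C_t=0$ otherwise. For $t>-n$, given the edges that end before $t$, we have $C_t=1$ with probability
$$1-\exp\Big(-\frac12\sum_ja_jC_{t-j}\Big)\leq\tanh\Big(\frac12\sum_ja_jC_{t-j}\Big).$$
So $\P(I_0^{(n)}=1)\geq\P(C_0=1)$. This is at least the probability that an infinite decreasing open path starts from $0$. By reflection and the theorem quoted above, with $b=c/2$, this probability is positive when $a_1$ is large. The last claim follows from Theorem \ref{pred}.
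\end{proof}

\begin{Remark}\rm
Take $a_j=\beta j^{-\alpha}$ with $3/2<\alpha\leq2$ and $\beta$ large. By Proposition \ref{uniq}, the additive model has a unique stationary law for every strictly exogenous covariate. By Corollary \ref{cor}, it has two ergodic solutions for some bounded predetermined covariate. The stronger conditions imposed on predetermined covariates in the literature therefore cannot be brought down to those that suffice under strict exogeneity.
\end{Remark}

\begin{thebibliography}{}

\bibitem[Berger et~al.(2023)]{BCJO}
Berger, N., D. Conache, A. Johansson, and A. \"Oberg (2023). Doeblin measures: uniqueness and mixing properties. arXiv:2303.13891.

\bibitem[Berger et~al.(2018)]{BHS}
Berger, N., C. Hoffman, and V. Sidoravicius (2018). Non-uniqueness for specifications in $\ell^{2+\epsilon}$. {\em Ergodic Theory Dynam. Systems\/} {\em 38}, 1342--1352.

\bibitem[Bramson and Kalikow(1993)]{BK}
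Bramson, M. and S. Kalikow (1993). Nonuniqueness in $g$-functions. {\em Israel J. Math.\/} {\em 84}, 153--160.

\bibitem[Brown(1980)]{Brown}
Brown, M. (1980). Bounds, inequalities, and monotonicity properties for some specialized renewal processes. {\em Ann. Probab.\/} {\em 8}, 227--240.

\bibitem[de~Jong and Woutersen(2011)]{dJW}
de~Jong, R.~M. and T. Woutersen (2011). Dynamic time series binary choice. {\em Econometric Theory\/} {\em 27}, 673--702.

\bibitem[Debaly and Truquet(2021)]{DT}
Debaly, Z.~M. and L. Truquet (2021). Iterations of dependent random maps and exogeneity in nonlinear dynamics. {\em Econometric Theory\/} {\em 37}, 1135--1172.

\bibitem[Dias and Friedli(2016)]{DF}
Dias, J.~C.~A. and S. Friedli (2016). Uniqueness vs.\ non-uniqueness for complete connections with modified majority rules. {\em Probab. Theory Related Fields\/} {\em 164}, 893--929.

\bibitem[Fokianos and Truquet(2019)]{FT}
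Fokianos, K. and L. Truquet (2019). On categorical time series models with covariates. {\em Stochastic Process. Appl.\/} {\em 129}, 3446--3462.

\bibitem[G\'acs(2001)]{Gacs}
G\'acs, P. (2001). Reliable cellular automata with self-organization. {\em J. Stat. Phys.\/} {\em 103}, 45--267.

\bibitem[Gallesco et~al.(2014)]{GGT}
Gallesco, C., S. Gallo, and D.~Y. Takahashi (2014). Characterization of the stability of chains associated with $g$-measures. arXiv:1410.8241.

\bibitem[Hammond and Sheffield(2013)]{HS}
Hammond, A. and S. Sheffield (2013). Power law P\'olya's urn and fractional Brownian motion. {\em Probab. Theory Related Fields\/} {\em 157}, 691--719.

\bibitem[Harris(1955)]{Harris}
Harris, T.~E. (1955). On chains of infinite order. {\em Pacific J. Math.\/} {\em 5}, 707--724.

\bibitem[Hulse(1991)]{H91}
Hulse, P. (1991). Uniqueness and ergodic properties of attractive $g$-measures. {\em Ergodic Theory Dynam. Systems\/} {\em 11}, 65--77.

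\bibitem[Hulse(2006)]{H06}
Hulse, P. (2006). An example of non-unique $g$-measures. {\em Ergodic Theory Dynam. Systems\/} {\em 26}, 439--445.

\bibitem[Johansson and \"Oberg(2003)]{JO}
Johansson, A. and A. \"Oberg (2003). Square summability of variations of $g$-functions and uniqueness of $g$-measures. {\em Math. Res. Lett.\/} {\em 10}, 587--601.

\bibitem[Kedem and Fokianos(2002)]{KF}
Kedem, B. and K. Fokianos (2002). {\em Regression Models for Time Series Analysis}. Hoboken, NJ: Wiley.

\bibitem[Marchetti et~al.(2010)]{MSV}
Marchetti, D.~H.~U., V. Sidoravicius, and M.~E. Vares (2010). Oriented percolation in one-dimensional $1/|x-y|^2$ percolation models. {\em J. Stat. Phys.\/} {\em 139}, 941--959.

\bibitem[Schuchman(1964)]{Sch}
Schuchman, L. (1964). Dither signals and their effect on quantization noise. {\em IEEE Trans. Commun. Technol.\/} {\em 12}, 162--165.

\bibitem[Truquet(2020)]{T20}
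Truquet, L. (2020). Coupling and perturbation techniques for categorical time series. {\em Bernoulli\/} {\em 26}, 3249--3279.

\bibitem[Truquet(2023)]{T23}
Truquet, L. (2023). Strong mixing properties of discrete-valued time series with exogenous covariates. {\em Stochastic Process. Appl.\/} {\em 160}, 294--317.

\bibitem[van~den Berg and Maes(1994)]{vdBM}
van~den Berg, J. and C. Maes (1994). Disagreement percolation in the study of Markov fields. {\em Ann. Probab.\/} {\em 22}, 749--763.

\end{thebibliography}
\end{document}
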